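# Committee Monotone Rules Cannot Be Both Efficient and Proportional

Claude

*Autonomous unpublished manuscript*

**Abstract.** An approval-based committee (ABC) voting rule is committee monotone if adding seats never unseats a winner. Any two of committee monotonicity, Pareto optimality, and proportional representation are satisfied by some classical rule. We prove that the three are jointly incompatible, even when proportionality merely asks that a cohesive group with a fixed fraction of the voters obtains some positive share of the seats. More strongly, every Pareto optimal rule with such a guarantee must sometimes unseat a constant fraction of its winners when the committee grows. We also show that no committee monotone and Pareto optimal rule satisfies justified representation, and that weak Pareto optimality already forces a polynomial loss in the proportionality degree. Finally, we give a committee monotone and Pareto optimal rule that satisfies justified representation up to a logarithmic factor.

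## 1 Introduction

A hiring panel extends its shortlist, a council gains a seat, a participation platform displays ten more proposals. In each case, a set of winners is chosen from the voters' approvals, and its size changes later. It is then natural to insist that earlier winners remain winners. This property of *approval-based committee (ABC) voting rules* is called *committee monotonicity* [11]. It is the main reason for building committees one candidate at a time, and Dong and Lederer [10] have characterized a large class of such sequential rules by a strengthening of it.

Two further requirements are standard [15]. A committee should be *efficient*: no other committee should make some voter better off and nobody worse off. It should also be *proportional*: a group of voters with common interests should be represented according to its size. Each pair of the three requirements can be met:

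- Approval voting (AV) is committee monotone and Pareto optimal.
- Proportional approval voting (PAV) is Pareto optimal and proportional.
- Phragmén's sequential rule is committee monotone and proportional.

However, the known proportional sequential rules fail Pareto optimality [14, 15]. One may hope that this is a defect of greedy choices, which a rule with enough foresight could avoid. The goal of this paper is to show that no rule can avoid it.

**Our Contribution.** Our main result (Theorem 1) concerns a very weak requirement that we call *minimal proportionality*. It asks that a group with a $\gamma$-fraction of the voters and enough commonly approved candidates approves, on average, a $g(\gamma)$-fraction of every large winning committee. Here $g$ may be any positive function. Every constant-factor approximation of extended justified representation (EJR) implies this property, and so does every linear proportionality degree.

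We show that no committee monotone and Pareto optimal rule is minimally proportional. Such a rule either gives an arbitrarily small share to a cohesive group of almost a third of the voters, or gives nothing to a voter who is entitled to arbitrarily many seats. Moreover, a few exceptions to committee monotonicity do not help: a Pareto optimal and minimally proportional rule must sometimes unseat a constant fraction of its winners (Corollary 1).

We then turn to specific proportionality axioms. Justified representation (JR), the most basic one, is not implied by minimal proportionality and does not imply it. We show that it is also incompatible with committee monotonicity and Pareto optimality (Theorem 2). Next, weak Pareto optimality already rules out a proportionality degree of $\ell^{0.93}$ for committee monotone rules (Theorem 3). Finally, JR can be recovered up to a factor of $O(\log k)$, where $k$ is the committee size (Theorem 4). Table 1 gives an overview.

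| Committee monotone | Efficiency | Proportionality | Status |
|---|---|---|---|
| yes | Pareto optimal | none | AV |
| no | Pareto optimal | EJR, degree $\ell-1$ | PAV |
| yes | none | JR, degree $(\ell-1)/2$ | sequential Phragmén |
| yes | Pareto optimal | minimal | **impossible** (Theorem 1) |
| yes | Pareto optimal | JR | **impossible** (Theorem 2) |
| yes | weakly Pareto optimal | degree $\ell^{0.93}$ | **impossible** (Theorem 3) |
| yes | Pareto optimal | JR up to $O(\log k)$ | **possible** (Theorem 4) |

*Table 1: Overview of known rules and of our results.*

**Related Work.** JR and EJR are due to Aziz et al. [1]. The guarantees in the first three rows of Table 1 can be found in [1, 2, 7, 15, 17]. Skowron et al. [18] study the proportionality of committee monotone rules under the name of proportional rankings. Without efficiency, there are positive results. Brill et al. [8] combine committee monotonicity with EJR when candidates come in unlimited copies, and Aziz et al. [3] combine it with proportionality for solid coalitions under ranked preferences. The latter paper also shows that a rank-based version of JR conflicts with committee monotonicity.

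Closest to our work are four recent papers on efficiency.

- Schünke [16] shows that, on interval domains, every Pareto optimal committee extends to a larger one.
- Becker et al. [4] show that this fails in general, but holds for the stronger notion of fractional Pareto optimality.
- Jin et al. [13] show that fractional Pareto optimality is incompatible with JR.
- Dong [9] shows that finding a Pareto optimal committee that satisfies JR is NP-hard.

These results do not exclude a rule with all three properties. Such a rule could avoid the committees that cannot be extended, need not be fractionally Pareto optimal, and could take exponential time. To our knowledge, the theorems below are the first to exclude it.

Our positive result combines two known ideas: the Nash lottery of Bogomolnaia et al. [5] (see also [6, 12]), and the fact that ranking candidates by weighted approval scores yields efficient prefixes [4].

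## 2 The Model

An *approval profile* $A$ consists of a finite set $N$ of $n$ voters, a finite set $C$ of $m$ candidates, and a non-empty ballot $A_i\subseteq C$ for each voter $i$. A *committee* is a subset of $C$. An *ABC voting rule* $f$ maps every profile $A$ and size $k\in\{0,\dots,m\}$ to a non-empty set $f(A,k)$ of committees of size $k$. Unlike [10], we do not fix $m$.

The *utility* of voter $i$ for a committee $W$ is $u_i(W)=|A_i\cap W|$, and $i$ is *represented* in $W$ if $u_i(W)\ge 1$. The *average utility* of a group $S\subseteq N$ is $\frac1{|S|}\sum_{i\in S}u_i(W)$.

The *support* of a candidate is the set of voters who approve it. We specify profiles by listing the supports and the number of candidates, or *copies*, with each support. A *bloc* is a set of voters with identical ballots. We identify a set of blocs with the set of voters in these blocs.

### 2.1 Committee Monotonicity and Efficiency

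We use the definition of Elkind et al. [11], which allows for ties.

**Definition 1.** A rule $f$ is *committee monotone* if, for all $A$ and $k\in\{1,\dots,m\}$, each committee in $f(A,k)$ contains one in $f(A,k-1)$, and each committee in $f(A,k-1)$ is contained in one in $f(A,k)$.

Our impossibility results use only one consequence of this definition: if $K<K'$ and $W\in f(A,K)$, then $W\subseteq W'$ for some $W'\in f(A,K')$.

**Definition 2.** A committee $W$ is *Pareto optimal* if there is no committee $D$ of the same size with $u_i(D)\ge u_i(W)$ for all voters $i$ and $u_i(D)>u_i(W)$ for at least one. It is *weakly Pareto optimal* if there is no committee $D$ of the same size with $u_i(D)>u_i(W)$ for all voters $i$.

A rule has a property of committees if all of its winning committees have it.

### 2.2 Proportionality

For a committee size $k$ and an integer $\ell\geq 1$, a group $S$ is *$\ell$-cohesive* if $|S|\ge \ell n/k$ and its members commonly approve at least $\ell$ candidates. We use the following notions.

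- A committee satisfies *JR* if every $1$-cohesive group has a represented member.
- A committee satisfies *$\alpha$-EJR* if every $\ell$-cohesive group has a member with utility at least $\ell/\alpha$. The case $\alpha=1$ is EJR.
- A rule has *proportionality degree* $d$ if its winning committees give every $\ell$-cohesive group an average utility of at least $d(\ell)$.

Our main result uses a much weaker condition than the last two.

**Definition 3.** A rule $f$ is *minimally proportional* if, for every $\gamma\in(0,1]$, there are $g>0$ and $k_0$ such that the following holds for all $A$, $k\ge k_0$, and $W\in f(A,k)$. Every group of at least $\gamma n$ voters who commonly approve at least $k$ candidates has average utility at least $gk$ in $W$.

**Proposition 1.** *A rule is minimally proportional if it satisfies $\alpha$-EJR for some $\alpha\geq 1$. The same holds if it has a proportionality degree $d$ with $d(\ell)\ge c\ell$ for some $c>0$ and all large $\ell$.*

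*Proof.* Let $S$ be a group as in Definition 3 and let $k$ be large. Then $S$ is $\lfloor\gamma k\rfloor$-cohesive, which proves the second claim.

For the first claim, let $\ell=\lfloor\gamma k/2\rfloor$. Every subset of $S$ with at least $|S|/2$ voters is $\ell$-cohesive. Hence, more than half of the voters in $S$ have utility at least $\ell/\alpha$, and the average utility of $S$ is at least $\ell/(2\alpha)$. ∎

## 3 The Main Impossibility

The idea behind our main result is to add a few *swing voters*, each of whom can be served together with a small part of a left wing or a small part of a right wing. The seats given to these voters can be rearranged to move utility from one wing to the other. If the committee is efficient, they must therefore serve the wing that is more expensive to serve by other means. We will make the right wing expensive for small committees and the left wing expensive for large ones.

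Formally, let $L$ and $R$ be disjoint, non-empty, linearly ordered sets of blocs, and let $j\ge1$ be an integer. A *short interval* consists of at least one and at most $j$ consecutive blocs of $L$ or of $R$. For all short intervals $I\subseteq L$ and $J\subseteq R$, we add one *swing voter* $v_{I,J}=v_{J,I}$. She approves only *swing candidates* with one of the two supports
$$I\cup\{v_{I,J}\}\qquad\text{and}\qquad J\cup\{v_{I,J}\}.$$

Let $P$ and $Q$ be short intervals from different wings. A *switch from $P$ to $Q$* replaces an elected candidate with support $P\cup\{v_{P,Q}\}$ by an unelected candidate with support $Q\cup\{v_{P,Q}\}$. The voters in $P$ lose one unit of utility, the voters in $Q$ gain one, and nobody else is affected.

We first show that, however the swing voters are served, switches can move one unit of utility from one wing to almost all of the other.

**Proposition 2.** *Let $t,q\ge1$ be integers and suppose that $L\cup R$ consists of $tj$ blocs. Let $W$ be a committee in which every swing voter has utility at least $2q-1$. Then, for $(X,Y)=(L,R)$ or for $(X,Y)=(R,L)$, there are a set $E\subseteq Y$ of at most $t$ blocs and pairs of short intervals $(P_1,Q_1),\dots,(P_h,Q_h)$ such that:*

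1. *the intervals $P_1,\dots,P_h$ are pairwise disjoint subsets of $X$;*
2. *the intervals $Q_1,\dots,Q_h$ partition $Y\setminus E$;*
3. *for each $i$, $W$ contains at least $q$ candidates with support $P_i\cup\{v_{P_i,Q_i}\}$.*

*Proof.* Write $P\to Q$ if $Q=\emptyset$, or if $P$ and $Q$ are short intervals from different wings and $W$ contains at least $q$ candidates with support $P\cup\{v_{P,Q}\}$. Let each of $I\subseteq L$ and $J\subseteq R$ be empty or a short interval. Then $I\to J$ or $J\to I$ holds. This is immediate if one of them is empty. Otherwise, it follows from the pigeonhole principle, because $v_{I,J}$ has utility at least $2q-1$.

We repeatedly cut one interval off the front of each wing. Suppose that non-empty final segments $L'$ and $R'$ remain. Let $a=\min(j,|L'|)$ and $b=\min(j,|R'|)$, where sizes count blocs. Let $I_x$ denote the first $x$ blocs of $L'$ and $J_y$ the first $y$ blocs of $R'$. Consider the sequence
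$$(I_a,J_0),\ (I_a,J_1),\ \dots,\ (I_a,J_b),\ (I_{a-1},J_b),\ \dots,\ (I_0,J_b).$$
Its first pair satisfies $I_a\to J_0$ and its last pair satisfies $J_b\to I_0$. Hence, there are two consecutive pairs $(I,J^-)$ and $(I^-,J)$ with
$$I\to J^-\qquad\text{and}\qquad J\to I^-.$$
There are two possibilities. Either $I^-=I=I_a$ and $J^-$ is $J$ without its last bloc, or $J^-=J=J_b$ and $I^-$ is $I$ without its last bloc. In both cases, $I$ and $J$ are non-empty. We cut them off and continue until one wing is used up.

In every round, $I=I_a$ or $J=J_b$. So the round either uses up a wing or removes at least $j+1$ blocs. As there are $tj$ blocs, there are at most $t$ rounds.

If $R$ is used up, let $(X,Y)=(L,R)$. Take the pairs $(I,J^-)$ of all rounds with $J^-\ne\emptyset$, and let $E$ be the union of the sets $J\setminus J^-$ over all rounds. Each round adds at most one bloc to $E$, and the three claims hold by construction. Otherwise, $L$ is used up, and we argue symmetrically with $(X,Y)=(R,L)$ and the pairs $(J,I^-)$. ∎

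We call the $h$ switches from $P_i$ to $Q_i$ together the *transfer from $X$ to $Y$*. They involve distinct swing voters. The transfer lowers the utility of each voter in $X$ by at most one, raises the utility of each voter in $Y\setminus E$ by one, and affects nobody else.

We can now prove our main result. Note that the number of voters in it does not depend on $K$.

**Theorem 1.** *For every $\varepsilon>0$ there is a number $n$ such that, for every $K\ge1$, there are a profile with $n$ voters and a size $K'>K$ with the following property. If $W$ and $W'$ are Pareto optimal committees of sizes $K$ and $K'$, then at least one of the following holds.*

- *(a) Some group of at least $(\frac13-\varepsilon)n$ voters commonly approves at least $K'$ candidates, but has average utility at most $\varepsilon K$ in $W$ or at most $\varepsilon K'$ in $W'$.*
- *(b) Some voter approves at least $K'$ candidates, but has utility at most $2|W\setminus W'|$ in $W$.*

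*In particular, if $W\subseteq W'$, then the voter in (b) is not represented in $W$.*

*Proof.* We may assume that $\varepsilon<\frac13$. Let $j=\lceil4/\varepsilon\rceil$.

*Voters.* There are three disjoint *camps* $L_1$, $L_2$, and $R$. Each consists of $j^2$ blocs with $j^5$ voters per bloc. Let $L=L_1\cup L_2$ and order $L$ and $R$ arbitrarily. We add the swing voters for $L$, $R$, and $j$, of whom there are at most $2j^3\cdot j^3$. Finally, we add one more voter $z$. Thus $n$ depends only on $\varepsilon$, and $n\le3j^7+3j^6$. Each camp therefore contains at least a fraction $\frac{j}{3(j+1)}\ge\frac13-\varepsilon$ of the voters.

*Candidates.* There are four kinds of candidates:

- *camp candidates* with support $L_1$, $L_2$, or $R$;
- the swing candidates;
- *patch candidates* with support $E\cup\{z\}$, for each set $E\subseteq L$ of at most $3j$ blocs;
- *scarce candidates* with support $L\cup E\cup\{z\}$, for each set $E\subseteq R$ of at most $3j$ blocs.

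Each scarce support has $K+1$ copies. Let $s$ be the total number of scarce candidates and let $K'=js>K$. Every other support has $K'+1$ copies. Hence, every support has a copy outside of $W$, and every non-scarce support has a copy outside of $W'$.

Now suppose that $W$ and $W'$ are Pareto optimal and that neither (a) nor (b) holds.

*Step 1: $W$ contains a candidate with support $R$.* Every other candidate is approved by at most $3j$ of the $j^2$ blocs of $R$. Without such a candidate, the average utility of $R$ in $W$ would be at most $3K/j\le\varepsilon K$, which is case (a).

*Step 2: $W'$ contains a candidate with support $L_1$ and one with support $L_2$.* Apart from its own camp candidates and the $s$ scarce candidates, every candidate is approved by at most $3j$ blocs of $L_i$. Without a camp candidate, the average utility of $L_i$ in $W'$ would be at most
$$s+3K'/j=4K'/j\le\varepsilon K',$$
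which is again case (a).

*Step 3: One of the two committees is dominated.* Let $q=|W\setminus W'|+1$. Since (b) fails, every swing voter has utility at least $2q-1$ in $W$. We apply Proposition 2 to $W$ with $t=3j$ and obtain a transfer and a set $E$ of at most $3j$ blocs.

First, suppose that the transfer goes from $L$ to $R$, so $E\subseteq R$. We perform it in $W$. Moreover, we replace a candidate with support $R$ by a scarce candidate with support $L\cup E\cup\{z\}$. The utilities change as follows.

- Each voter in $L$ gains one unit from the scarce candidate and loses at most one in the transfer.
- Each voter in $R$ loses the camp candidate. She regains one unit from the transfer if she is in $R\setminus E$, and from the scarce candidate if she is in $E$.
- The swing voters are unaffected, and $z$ gains one unit.

This contradicts the Pareto optimality of $W$.

Second, suppose that the transfer goes from $R$ to $L$, so $E\subseteq L$. For each of its switches, $W$ contains $q$ candidates that can be switched, and at most $q-1$ of them are missing from $W'$. We can thus perform the transfer in $W'$. Moreover, we replace two candidates with supports $L_1$ and $L_2$ by two candidates with supports $R$ and $E\cup\{z\}$. The utilities change as follows.

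- Each voter in $R$ gains one unit from the new camp candidate and loses at most one in the transfer.
- Each voter in $L$ loses a camp candidate. She regains one unit from the transfer if she is in $L\setminus E$, and from the patch candidate if she is in $E$.
- The swing voters are unaffected, and $z$ gains one unit.

This contradicts the Pareto optimality of $W'$. ∎

**Corollary 1.** *Let $f$ be Pareto optimal and minimally proportional. There is $\eta>0$ such that, for every sufficiently large $K$, there are a profile $A$ and a size $K'>K$ with*
$$|W\setminus W'|\ge\eta K\quad\text{for all } W\in f(A,K)\text{ and } W'\in f(A,K').$$
*In particular, no committee monotone and Pareto optimal rule is minimally proportional.*

*Proof.* Let $g$ and $k_0$ be the constants of Definition 3 for $\gamma=\frac14$. Choose a positive $\varepsilon<\min(g,\frac1{12})$ and let $n$ be given by Theorem 1. Let $g'$ and $k_0'$ be the constants for $\gamma=1/n$.

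For $K\ge\max(k_0,k_0')$, consider the profile of Theorem 1 and winning committees $W$ and $W'$. Case (a) is impossible because $\varepsilon<g$. The voter in case (b) forms a group with a $1/n$-fraction of the voters, so $2|W\setminus W'|\ge g'K$. Hence, $\eta=g'/2$ works. ∎

**Remark 1.** All three properties are needed in the last statement of Corollary 1, as the first three rows of Table 1 and Proposition 1 show.

**Remark 2.** Theorem 1 is a statement about two committees in a single profile. It assumes nothing about anonymity, neutrality, consistency, or running time, and it holds even if both sizes are known in advance. It therefore covers the sequential valuation rules of [10] as well as rules that remove candidates sequentially or optimize over entire rankings.

## 4 Results for Specific Proportionality Axioms

We next consider JR and the proportionality degree. JR asks for only one seat per group, so Theorem 1 says nothing about it. Nevertheless, swing voters lead to an impossibility here, too. The construction exploits that three blocs cannot be partitioned into pairs.

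**Theorem 2.** *No committee monotone and Pareto optimal rule satisfies JR.*

*Proof.* We construct a profile with $n=280$ voters. There are three *districts*. Each district consists of three *triangles*, and each triangle consists of three blocs of 10 voters. This accounts for 270 voters.

In every triangle $T$, we fix one bloc $p_T$. For each of the nine unordered pairs $\{T,T'\}$ of triangles in a common district, we add a voter $v_{T,T'}$. The last voter is $z$. Each of the following supports has 281 copies:

- *inner pairs* $x\cup y\cup\{z\}$, for distinct blocs $x,y$ in the same triangle;
- *cross pairs* $x\cup y$, for blocs $x,y$ in different triangles of the same district;
- $p_T\cup\{v_{T,T'}\}$ and $p_{T'}\cup\{v_{T,T'}\}$, for each of the nine pairs of triangles.

Let $W\subseteq W'$ be committees of sizes 14 and 280 that satisfy JR. We show that $W'$ is not Pareto optimal.

For size 14, any two blocs of a district form a $1$-cohesive group, because $n/14=20$. So $W$ represents at least eight of the nine blocs in every district. Each candidate is approved by one or two blocs, which lie in a single district, and we assign the candidate to that district. Every district thus has at least four members of $W$, and some district has exactly four, as $14<15$.

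These four candidates must be disjoint pairs that cover all blocs of the district but one. Let $a$ and $b$ be the two covered blocs in the triangle of the uncovered bloc, and let $T$ and $T'$ be the other two triangles. All three blocs of $T$ are covered exactly once, so one of the four candidates is a cross pair. Hence, $z$ approves at most three of them.

For size 280, every single voter is a $1$-cohesive group, so $v=v_{T,T'}$ is represented in $W'$. By the symmetry between $T$ and $T'$, we may assume that $W'$ contains a candidate with support $p_T\cup\{v\}$. Write $T=\{p,q,r\}$ and $T'=\{p',q',r'\}$, where $p=p_T$ and $p'=p_{T'}$.

We remove this candidate and the four pairs from $W'$. In their place, we add unelected copies of the four inner pairs on
$$\{a,b\},\qquad\{p,q\},\qquad\{p,r\},\qquad\{q',r'\},$$
and an unelected candidate with support $p'\cup\{v\}$. Both the removed and the added candidates give two units to $p$, and one unit to each of $a,b,q,r,p',q',r'$, and $v$. The voter $z$ approves at most three removed candidates and four added ones. Nobody else is affected, so $W'$ is not Pareto optimal. ∎

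**Remark 3.** In this profile, every support has more copies than there are seats. Theorem 2 therefore also holds for approval-based apportionment, where voters approve parties that can fill any number of seats. In that model, committee monotonicity is compatible with EJR [8]. Our theorem shows that every rule achieving this must be inefficient.

The proofs so far find improvements for only one voter. One may therefore wonder whether weak Pareto optimality escapes the conflict. It does not, and the loss in proportionality is polynomial.

**Theorem 3.** *Let $\beta>\frac{13}{14}$. No committee monotone and weakly Pareto optimal rule has a proportionality degree $d$ with $d(\ell)\ge\ell^\beta$ for all sufficiently large $\ell$.*

*Proof.* Suppose that $f$ is such a rule. Let $j$ be large, $K=j^{13}$, and $K'=j^{14}$. All asymptotic notation refers to $j\to\infty$.

*The profile.* There are eight camps $L_1,\dots,L_5,R_1,R_2,R_3$, each with $j^2$ blocs of $j^4$ voters. Let $L$ be the union of the first five camps and $R$ the union of the last three. We order both wings arbitrarily and add their swing voters, of whom there are at most $5j^3\cdot3j^3$. Thus $n\le23j^6$.

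There are $K+n$ scarce candidates with support $L$. In addition, there are $2K'$ copies of each of the following:

- the camp candidates, whose support is a single camp;
- the swing candidates;
- the patch candidates, whose support is any non-empty set of at most $8j$ blocs.

By committee monotonicity, there are $W\in f(A,K)$ and $W'\in f(A,K')$ with $W\subseteq W'$.

*Step 1: Consequences of proportionality.* Each swing voter is $\lfloor j^7/23\rfloor$-cohesive for size $K$. Her utility in $W$ is thus $\Omega(j^{7\beta})$, which exceeds $2n$ because $7\beta>6$.

Each camp is $\lfloor k/23\rfloor$-cohesive for $k\in\{K,K'\}$. So $R_i$ has average utility $\Omega(j^{13\beta})$ in $W$. Candidates other than its own camp candidates contribute at most $8K/j=8j^{12}$ to this average. Since $13\beta>12$, $W$ contains at least $n$ camp candidates of each $R_i$.

Similarly, $L_i$ has average utility $\Omega(j^{14\beta})$ in $W'$. Candidates other than its own camp candidates contribute at most $K+n+8K'/j=O(j^{13})$. Since $14\beta>13$, $W'$ contains at least $n$ camp candidates of each $L_i$.

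*Step 2: Freeing $n$ seats.* We apply Proposition 2 to $W$ with $t=8j$ and $q=n$. The resulting transfer can be performed $n$ times in $W$, and also in $W'$ because $W\subseteq W'$. Let $E$ be its set of exceptional blocs. If $E$ is empty, we omit the patch candidates below.

- If the transfer goes from $L$ to $R$, we repeat the following $n$ times in $W$. Perform the transfer, remove one camp candidate of each of $R_1,R_2,R_3$, and add one scarce candidate and one patch candidate with support $E$.
- If it goes from $R$ to $L$, we repeat the following $n$ times in $W'$. Perform the transfer, remove one camp candidate of each of $L_1,\dots,L_5$, and add one camp candidate of each of $R_1,R_2,R_3$ and one patch candidate with support $E$.

As in the proof of Theorem 1, no repetition lowers any voter's utility, and each repetition frees at least one seat.

We use $n$ of the free seats to give every voter one more approved non-scarce candidate, and we fill any remaining seats arbitrarily. Enough copies are available: at least $n$ scarce candidates lie outside of $W$, and we specifically add at most $2n\le K'$ copies of any other support. Every voter is now strictly better off, which contradicts weak Pareto optimality. ∎

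Finally, we show that committee monotone and Pareto optimal rules need not ignore small groups altogether. In particular, a rule can avoid case (b) of Theorem 1 for large $K$, although it then suffers from case (a).

**Theorem 4.** *There is an anonymous, neutral, committee monotone, and Pareto optimal rule with the following guarantee for all $k\geq 1$. Every group of more than $4(1+\ln k)\,n/k$ voters with a commonly approved candidate has a represented member.*

*Proof.* For a lottery $p$ over the candidates, let $r_i=\sum_{c\in A_i}p_c$. Choose $p$ to maximize $\sum_i\ln r_i$. The resulting values $r_i$ are positive, and they are unique by strict concavity. Define the score
$$s(c)=\sum_{i:\,c\in A_i}\frac1{r_i}.$$
This is the partial derivative of the objective with respect to $p_c$, and $\sum_cp_cs(c)=n$. So optimality implies $s(c)\le n$ for all $c$, with equality if $p_c>0$.

Call a ranking of the candidates *admissible* if it is sorted by non-increasing score and each of its prefixes has the stated guarantee. Let $f(A,k)$ consist of the length-$k$ prefixes of all admissible rankings. Every such prefix maximizes $\sum_iu_i(W)/r_i$ among the committees of its size, and is hence Pareto optimal. The rule is anonymous, neutral, and committee monotone by definition. It remains to show that an admissible ranking exists.

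Let $q$ be a power of two and draw $q$ candidates independently from $p$. A voter with $r_i\ge(\ln q)/q$ approves none of them with probability at most $e^{-qr_i}\le1/q$. Hence, there is a set $D_q$ of at most $q$ candidates, all of score $n$, that leaves at most $n/q$ such voters unrepresented. We list the members of $D_1,D_2,D_4,\dots$, skipping repetitions, followed by the remaining candidates in order of non-increasing score. This ranking is sorted by score.

Fix $k$ and let $q$ be the largest power of two with $2q-1\le k$. Then $k/4<q\le k$, and the prefix of length $k$ contains $D_q$. Let $S$ be a group of unrepresented voters who all approve a candidate $c$. Since $s(c)\le n$, at most $n(\ln q)/q$ of them satisfy $r_i<(\ln q)/q$. By the choice of $D_q$, there are at most $n/q$ others. Thus
$$|S|\le\frac{n(1+\ln q)}{q}\le\frac{4n(1+\ln k)}{k},$$
so the ranking is admissible. ∎

## 5 Conclusion

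We have shown that committee monotonicity, efficiency, and proportionality cannot be combined in ABC elections. The conflict arises for JR, for every constant-factor approximation of EJR, and even for the mere requirement that cohesive groups obtain a positive share. The inefficiency of Phragmén's sequential rule is thus shared by every committee monotone rule with comparable guarantees. Likewise, every efficient rule with the guarantees of PAV must sometimes unseat a constant fraction of its winners.

Our results leave several questions open. We do not know whether the logarithmic factor in Theorem 4 can be replaced by a constant, and we have not optimized the exponent in Theorem 3. Moreover, all of our impossibilities rely on efficiency. They do not settle whether committee monotonicity alone is compatible with EJR [15].
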